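\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Kb}{\overline{K}}
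\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Boundedness for threefolds over non-closed fields]{Boundedness properties of birational automorphism groups of threefolds over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a geometrically rationally connected threefold over a field $K$ of characteristic $0$ which contains all roots of unity. We prove that the finite subgroups of $\Bir(X)$ have bounded order if and only if $X$ is not ruled over $K$. For non-ruled terminal Fano threefolds there is a single bound, independent of $X$ and $K$.

As a consequence, every fourfold whose birational automorphism group is not Jordan is ruled. We also construct such a fourfold on which no Abelian variety acts birationally.
\end{abstract}

\maketitle

\section{Introduction}

Our main theorem compares the following two properties.

\begin{defn}[Definition 2.9 in \cite{Po11}]
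A group is \emph{bounded} if the orders of its finite subgroups have a common upper bound.
\end{defn}

\begin{defn}
A $K$-variety is \emph{ruled} if it is birational over $K$ to $Y\times\PP^1$ for some $K$-variety $Y$.
\end{defn}

If $K$ contains all roots of unity and $X$ is ruled, then $\Bir(X)$ contains every finite cyclic group. For rationally connected threefolds we show that this is the only reason for unboundedness.

\begin{thm}\label{Main}
Let $K$ be a field of characteristic $0$ which contains all roots of unity, and let $X$ be a rationally connected threefold over $K$.
\begin{enumerate}
\item The group $\Bir(X)$ is bounded if and only if $X$ is not ruled.
\item There is a constant $C$, independent of $K$ and $X$, with the following property. If $X$ is a non-ruled Fano threefold with terminal singularities, then every finite subgroup of $\Bir(X)$ has order less than $C$.
\end{enumerate}
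\end{thm}

In particular this applies to all three dimensional forms of flag varieties. Here are two cases in which the answer is explicit.

\begin{cor}\label{Flags}
Let $K$ be as above. The birational automorphism group of a Brauer-Severi threefold over $K$ is bounded if and only if the corresponding algebra is a division algebra. The birational automorphism group of a smooth quadric threefold over $K$ is bounded if and only if the quadric has no $K$-point.
\end{cor}

Non-closed fields matter even if one is only interested in complex varieties, because boundedness over function fields controls the following property.

\begin{defn}[Definition 2.1 in \cite{Po11}]
A group is \emph{Jordan} if there is a constant $J$ such that each of its finite subgroups has a normal Abelian subgroup of index at most $J$.
\end{defn}

\begin{thm}\label{Jordan}
Let $K$ be as above and let $X$ be a $K$-variety such that $\Bir(X)$ is not Jordan. If $\dim X\leq 4$, or if the fibers of the MRC-fibration of $X$ have dimension at most $3$, then $X$ is ruled.
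\end{thm}

The starting point of this article is the theorem of A. Guld \cite{Gu18} that a non-ruled form of an admissible flag variety has bounded \emph{biregular} automorphism group. C. Shramov and V. Vologodsky extended it to Fano varieties \cite{SV18}. Guld's stated aim was to find conditions for the boundedness of the \emph{birational} automorphism group of a rationally connected variety. For curves the answer is due to T. Bandman and Yu. G. Zarhin \cite{BZ17}. For surfaces it is due to Yu. Prokhorov and C. Shramov when there is a rational point \cite{PS18}, and to Shramov and Vologodsky in general \cite{SV18}. Theorem \ref{Main} is the three dimensional case; compare Question 4.8 in \cite{PS18}.

The problem of describing the varieties with non-Jordan birational automorphism group goes back to V. L. Popov. It was solved for surfaces in \cite{Po11} and \cite{Za14}, and for threefolds in \cite{PS18}, see also \cite{Xu18}. MRC-fibrations with fibers of dimension $1$ and $2$ are treated in \cite{BZ17} and \cite{SV18}. For fourfolds, the case left open was that of a fibration in rationally connected threefolds over an elliptic curve.

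The proof runs as follows. Let $g$ be a birational automorphism of large finite order of a non-ruled threefold $X$. The equivariant Minimal Model Program and the boundedness of Fano varieties produce a function $t$ on $X$, with geometrically rational fibers, which $g$ multiplies by a root of unity of large order. Neither $t$ nor the model on which $g$ acts is bounded. Therefore we count only those fibers of $t$ which are singular on \emph{every} birational model. We prove that their number is bounded independently of $g$. Since $g$ permutes them, they lie over $0$ and $\infty$. Finally, we prove that a family of geometrically rational surfaces with no such fiber over $\Gm$ has ruled total space.

The last step uses the birational classification of surfaces over non-closed fields. We do not know whether Theorem \ref{Main} holds in higher dimensions, see Remark \ref{Higher}. Note also that Theorem \ref{Jordan} is a necessary condition and not a list of fourfolds.

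One might expect large finite subgroups of $\Bir(X)$ always to be accompanied by an algebraic group of positive dimension, see the discussion in \cite{Go22}. This holds for non-uniruled complex varieties \cite{Xu18}. Moreover, in dimension at most three every complex variety with non-Jordan birational automorphism group has a model on which an Abelian variety acts (\cite{PS18}, \cite{Xu18}). Neither statement holds in general, and rational connectedness cannot be dropped from Theorem \ref{Main}.

\begin{thm}\label{Example}
There is a non-ruled complex threefold $Y$ with the following properties.
\begin{enumerate}
\item The group $\Bir(Y)$ contains $(\ZZ/N\ZZ)^4$ for every odd $N$, but it contains no algebraic group of positive dimension.
\item The group $\Bir(Y\times\PP^1)$ is not Jordan, but it contains no Abelian variety of positive dimension.
\end{enumerate}
\end{thm}

Section \ref{Pre} collects criteria for ruledness and facts about surfaces. Section \ref{Good} deals with families of surfaces over $\Gm$, and Section \ref{Fib} bounds the number of bad fibers. Theorem \ref{Main} and its consequences are proved in Section \ref{Proof}, and Theorem \ref{Example} in Section \ref{Ab}.

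\subsection{Conventions}
All fields have characteristic $0$. Varieties are geometrically integral, and rationally connected means geometrically rationally connected. Maps are defined over the ground field. A conic is a smooth projective curve of genus $0$. We use the Minimal Model Program (MMP) over non-closed fields and with finite group actions, see \cite{BCHM} and \cite{Pr21}. A constant is \emph{absolute} if it depends neither on $X$ nor on $K$.

A collection of embedded projective varieties, possibly with subvarieties and maps, is a \emph{bounded family} if its members correspond to points of a finite type part of a Hilbert scheme over $\QQ$. After stratifying the parameter space we can choose simultaneous log resolutions. These form a bounded family, and a member which is defined over $K$ gets a resolution defined over $K$. A collection is \emph{geometrically bounded} if it becomes a bounded family, for suitable embeddings, over the algebraic closure.

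\section{Preliminaries}\label{Pre}

\subsection{Criteria for ruledness}
Let $F$ be a field and let $u$ be a variable. For an object $Y$ over $F(t)$ we write $Y_t$ and $Y_{u^mt}$ for its base changes along the embeddings $F(t)\to F(t,u)$ given by $t\mapsto t$ and $t\mapsto u^mt$. The next lemma is a form of the specialization argument of Matsusaka and Mumford \cite{MM64}.

\begin{lem}\label{Degenerate}
Let $Y$ be an $F(t)$-variety with function field $L$. Assume that $Y_t$ and $Y_{u^mt}$ are birational over $F(t,u)$ for some $m\geq1$. Then $L$ is the function field of a ruled $F$-variety.
\end{lem}

\begin{proof}
The birational map gives an $F(u)$-automorphism $\varphi$ of $L(u)$ with $\varphi(t)=u^mt$. Let $v$ be the $u$-adic valuation of $L(u)$ and put $w=v\circ\varphi$. The residue field of $w$ is $F$-isomorphic to $L$. Since $w(t)=m$, the restriction of $w$ to $L$ is non-trivial, so its residue field $L_0$ has smaller transcendence degree over $F$ than $L$. Hence the residue field of $w$ is transcendental over $L_0$. The ruled residue theorem \cite{Oh83} says that in this situation it is a simple transcendental extension of a finite extension of $L_0$.
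\end{proof}

\begin{lem}\label{Faddeev}
If $\alpha\in\Br(F(t))$ is unramified at all closed points of $\Gm$ and $m\alpha=0$, then $\alpha_t=\alpha_{u^mt}$.
\end{lem}

\begin{proof}
Let $\chi$ be the residue of $\alpha$ at $0$. By Faddeev's exact sequence (Section 6.4 in \cite{GS06}), $\alpha$ differs from the cyclic class $\pm(\chi,t)$ by an element of $\Br(F)$. As $m\chi=0$, we have $(\chi,u^m)=0$.
\end{proof}

Suppose that $\Gm$ acts non-trivially on a normal $F$-variety $Z$. After dividing by the kernel we may assume that the action is faithful. Then, by Rosenlicht's theorem and Hilbert's Theorem 90, $Z$ has an invariant open subset of the form $U\times\Gm$. In particular $Z$ is ruled.

\begin{lem}\label{ConicRuled}
In this situation let $C$ be a conic over $F(Z)$ whose Brauer class is ramified only along $\Gm$-invariant divisors of $Z$. Then $F(Z)(C)$ is the function field of a ruled $F$-variety.
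\end{lem}

\begin{proof}
We have $F(Z)=F(U)(t)$, and the class of $C$ is unramified at the closed points of $\Gm$ over $F(U)$. A conic is determined by its Brauer class, so $C_t\cong C_{u^2t}$ by Lemma \ref{Faddeev}. Apply Lemma \ref{Degenerate} over $F(U)$.
\end{proof}

\subsection{Fano varieties}

\begin{thm}[Theorem 1.1 and Corollary 1.2 in \cite{Bi21}]\label{BAB}
Fix $n$ and $\delta>0$. The $\delta$-lc Fano varieties of dimension $n$ are geometrically bounded. So are the projective varieties $V$ of dimension $n$ which carry a big boundary $B$ such that $(V,B)$ is $\delta$-lc and $K_V+B\sim_\QQ0$.
\end{thm}

For the Fano varieties in this theorem a fixed multiple $-mK_V$ is very ample, and the resulting embeddings form a bounded family over the ground field. The case $\Delta=0$ of the next lemma is contained in \cite{SV18}.

\begin{lem}\label{Torus}
For $\delta,r>0$ there is a constant $c$ with the following property. Let $V$ be a $\delta$-lc Fano variety of dimension at most $3$ over a field $F$ which contains all roots of unity. Let $\Delta$ be a reduced divisor, possibly zero, of anticanonical degree at most $r$. If $(V,\Delta)$ has an automorphism $g$ of finite order greater than $c$, then $\Gm$ acts non-trivially on $V$ and preserves $\Delta$.
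\end{lem}

\begin{proof}
Embed $V$ into $\PP^M$ by $-mK_V$. The subschemes $V$ and $\Delta$ are cut out by forms of some degree $d$, where $M$ and $d$ are bounded. The action of $g$ on $H^0(V,-mK_V)$ has finite order, so it is diagonal in some $F$-basis.

Let $H$ be the group of diagonal matrices which preserve the degree $d$ parts of both ideals. A diagonal matrix preserves a subspace if and only if it rescales every vector of the reduced echelon basis. So $H$ is the common kernel of some ratios of monomials of degree $d$. This leaves finitely many possibilities for $H$, and we let $c$ bound their numbers of components. As $g\in H$, the split torus $H^0$ acts non-trivially on $V$.
\end{proof}

\subsection{Geometrically rational surfaces}
A geometrically rational surface over a field $F$ is birational to a Mori fiber space, that is, to a del Pezzo surface of Picard rank $1$ or to a conic bundle of Picard rank $2$ over a conic. The degree of $S$ is $K_S^2$. A conic bundle has $8-K_S^2$ singular geometric fibers. If it is a Mori fiber space, then they lie exactly over the ramification points of the Brauer class of the generic fiber.

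\begin{thm}[Iskovskikh; \cite{Is79}, and Theorem 2.6 and Section 4 in \cite{Is96}]\label{Isk}
\leavevmode
\begin{enumerate}
\item A minimal geometrically rational surface of degree at least $5$ is rational if it has an $F$-point. If it has none, then it is a del Pezzo surface of degree $9$, $8$ or $6$, or a form of $\mathbb{F}_n$ with $n>0$. In the last case it is ruled over a conic.
\item A birational map from a Mori fiber space of degree at most $4$ to another Mori fiber space is a composition of isomorphisms and of links of the following kinds:
\begin{enumerate}
\item elementary transformations of conic bundles;
\item Geiser and Bertini involutions, whose two sides are isomorphic Mori fiber spaces;
\item the blow-up of an $F$-point of a quartic del Pezzo surface, giving a cubic surface with a conic bundle, and its inverse;
\item the exchange of two conic bundles, with fiber classes $f$ and $-K_S-f$, on a quartic del Pezzo surface $S$.
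\end{enumerate}
Every Mori conic bundle of degree $3$ admits a link of kind {\rm(c)}.
\end{enumerate}
\end{thm}

Let $S$ be a minimal del Pezzo surface of degree $9$, $8$ or $6$. In $\Pic(S_{\overline F})$ consider, respectively, the classes $h$ and $2h$, where $h$ is a line; the rulings $h_1$, $h_2$ and their sum; the three conic bundle classes and the two classes which define birational morphisms to $\PP^2$. Each Galois orbit of these classes gives a pair $(L,a)$. Here $L$ is the field of definition of a class in the orbit, and $a\in\Br(L)$ is the obstruction to representing this class by a line bundle on $S_L$. We have $3a=0$ for $h$, $2h$ and the last two classes in degree $6$, and $2a=0$ otherwise. Let $\cA(S)$ be the multiset of the $F$-isomorphism classes of these pairs with $a\neq0$.

\begin{thm}[Elagin, Schneider, Shinder \cite{ESS25}; see also \cite{AB18}]\label{Atoms}
Two minimal del Pezzo surfaces $S$ and $S'$, each of degree $9$, $8$ or $6$, are birational if and only if $\cA(S)=\cA(S')$.
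\end{thm}

In the language of \cite{ESS25}, the members of $\cA(S)$ are the non-trivial atoms of $S$, and this is the classification of birationally rich surfaces.

\section{Families of surfaces over the multiplicative group}\label{Good}

In this section $K$ is any field of characteristic $0$ and $F=K(t)$.

\begin{defn}
An $F$-variety $S$ has \emph{good reduction} at a closed point $b\in\PP^1_K$ if it is birational over $F$ to the generic fiber of a smooth projective scheme over the local ring $\cO_b$. Otherwise it has \emph{bad reduction} at $b$.
\end{defn}

The generic fiber of the smooth model is allowed to depend on $b$. So the local models need not glue to a smooth family.

\begin{thm}\label{Shaf}
If a geometrically rational surface $S$ over $F$ has good reduction at every closed point of $\Gm$, then $F(S)$ is the function field of a ruled $K$-variety.
\end{thm}

We may assume that $S$ is not ruled over $F$. By Theorem \ref{Isk}, either all minimal models of $S$ have degree at least $5$, or all of its Mori fiber space models have degree at most $4$.

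\begin{proof}[Proof of Theorem \ref{Shaf} in degree at least $5$]
Take $S$ minimal. All its minimal models are del Pezzo surfaces of degree $9$, $8$ or $6$. Let $(L,a)\in\cA(S)$, let $b\in\Gm$, and let $\cS$ be a smooth projective model over $\cO_b$. Contract the generic fiber $\cS_F$ to a minimal surface. By Theorem \ref{Atoms}, $(L,a)$ consists of the field of definition and the obstruction of a geometric divisor class on that surface, and hence of one on $\cS_F$.

The Picard scheme of $\cS$ is a disjoint union of finite \'etale $\cO_b$-schemes $\Spec R$. The Leray spectral sequence places the obstruction of the corresponding class in $\Br(R)$. Thus $L$ is unramified over $b$, and $a$ is unramified at the places above $b$.

Since this holds for all $b\in\Gm$, we have $L=K'(s)$ with $s^n=ct$, where $K'|K$ is finite and $c\in K'^*$. If $6n$ divides $m$, then $s\mapsto u^{m/n}s$ lifts $t\mapsto u^mt$, and it fixes $a$ by Lemma \ref{Faddeev}. Hence $\cA(S_t)=\cA(S_{u^mt})$ for sufficiently divisible $m$. We conclude by Theorem \ref{Atoms} over $F(u)$ and by Lemma \ref{Degenerate}.
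\end{proof}

For small degree we first improve the local models.

\begin{lem}\label{SmoothMMP}
If $S$ has good reduction at $b$, then the model $\cS$ over $\cO_b$ can be chosen to be a smooth family of del Pezzo surfaces, or a smooth family of conic bundles over a smooth family of conics, whose generic fiber is a Mori fiber space.
\end{lem}

\begin{proof}
Spread $\cS$ out over a neighbourhood of $b$ and run the relative MMP. For an extremal contraction $\varphi:\cS\to\cS'$ the higher direct images of $\cO_\cS$ vanish. Therefore the equality $\varphi_*\cO_\cS=\cO_{\cS'}$ persists on geometric fibers. On each of them $\varphi$ is a contraction of a smooth surface with relatively ample anticanonical class. So it is a blow-down of disjoint $(-1)$-curves, a conic bundle over a smooth curve, or the contraction of a del Pezzo surface to a point. As $\cS'$ is flat over the base, it is again smooth, and we can continue.
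\end{proof}

Fix $b$, and let $\widehat\cO$ and $\widehat F$ be the completions of $\cO_b$ and $F$. Let $\Sigma$ be a reduced divisor of degree at least $4$ on a conic $C$ over $\widehat F$. We call $\Sigma$ \emph{integral} if all cross-ratios of its geometric points are units. Suppose that $\Sigma$ is integral and splits over an unramified extension. Then $(C,\Sigma)$ extends uniquely to a smooth conic $\cC$ over $\widehat\cO$ with an \'etale divisor. Indeed, over the splitting field we send three of the points to $0$, $1$, $\infty$, and uniqueness gives descent. We call $\cC$ the \emph{distinguished model}.

\begin{defn}
A Mori fiber space $S$ over $F$ of degree at most $4$ is \emph{regular at $b$} if the following hold.
\begin{enumerate}
\item[(R1)] The inertia group at $b$ acts trivially on $\Pic(S_{\overline F})$.
\item[(R2)] If the base is a point, then $S$ extends to a smooth family of del Pezzo surfaces over a finite extension of $\widehat\cO$. If the base is a conic $C$, then the set $\Sigma\subset C$ of singular fibers is integral.
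\item[(R3)] If the base is a conic and $K_S^2\neq3$, then the Brauer class of the generic fiber is unramified along the special fiber of the distinguished model.
\end{enumerate}
\end{defn}

The generic fiber of a model as in Lemma \ref{SmoothMMP} is regular at $b$. In the conic bundle case, note that the special fiber also has $8-K_S^2$ distinct singular conics, so the discriminant is \'etale over $\cO_b$.

\begin{rem}\label{Quartic}
A quartic del Pezzo surface $S$ is the base locus of a pencil of quadrics in $\PP^4$ with five singular members. The two families of planes on a singular member give two conic bundles, with classes $f$ and $-K_S-f$. Over a field which splits the Picard group, $S$ is the blow-up of $\PP^2$ in five points of a conic, and these are projectively equivalent to the five singular members (Section 8.6 in \cite{Do12}).

Hence the del Pezzo version of (R2) means that the five singular members form an integral set. If (R1) holds as well, then $S$ extends to a smooth family of del Pezzo surfaces over $\widehat\cO$ itself. Indeed, over an unramified extension we blow up five disjoint sections of a conic. Such a family is determined by its generic fiber, so the descent datum extends.
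\end{rem}

\begin{lem}\label{Links}
Regularity at $b$ is a birational invariant of Mori fiber spaces of degree at most $4$.
\end{lem}

\begin{proof}
We go through the links of Theorem \ref{Isk}. A link of kind (a) preserves the base, the Brauer class, and the Galois action on the components of the singular fibers. These determine (R1), (R2) and (R3). For kind (b) there is nothing to prove.

Consider a link of kind (c) with center $x\in S$. It adds a trivial summand to the Picard group, so it preserves (R1). The fibers of the conic bundle are cut out by the tangent hyperplanes at $x$ to the quadrics of the pencil, and the singular fibers correspond to the singular quadrics. So (R2) is preserved by Remark \ref{Quartic}. Condition (R3) is empty on both sides.

Consider a link of kind (d) between $S\to C_1$ and $S\to C_2$, and assume that the first is regular at $b$. Condition (R1) is the same for both. They come from a singular quadric $Q_0$, which is defined over $F$, and we can write
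\[
S=\{q_0(x)=0,\ w^2=q(x)\},\qquad Q_0=\{q_0(x)=0\},\qquad x=(x_1,\dots,x_4).
\]
The curve $E=\{q_0=q=0\}\subset\PP^3$ is smooth of genus one, and it lies on the quadric surface $\{q_0=0\}=C_1\times C_2$. The singular fibers of $S\to C_i$ lie over the four branch points of $E\to C_i$. Let $\Lambda$ be the set of the four singular quadrics other than $Q_0$. The double cover of the pencil branched in $\Lambda$ is geometrically isomorphic to $E$. So all three quadruples have the same $j$-invariant. This gives (R2) for $S\to C_2$ and shows that $\Lambda$ is integral. By (R1), $\Lambda$ splits over an unramified extension. To check (R3) we distinguish two cases.

Suppose that some member of $\Lambda$ is defined over $\widehat F$. The reflection in its vertex is an automorphism of $S_{\widehat F}$. It acts on $q_0$ with determinant $-1$, so it exchanges the two conic bundles. Since (R3) can be checked over $\widehat F$, we are done.

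Suppose that no member of $\Lambda$ is defined over $\widehat F$. By Hensel's lemma, the reduction of $\Lambda$ in the distinguished model of the pencil has no rational point. Therefore it is disjoint from the reduction of $Q_0$, and all five singular members form an integral set. By Remark \ref{Quartic}, $S$ extends to a smooth family of del Pezzo surfaces over $\widehat\cO$. The fiber class of $S\to C_2$ defines a conic bundle on this family, which gives (R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Shaf} in degree at most $4$]
By Theorem \ref{Isk} we may take $S$ to be a Mori fiber space which is not a conic bundle of degree $3$. By Lemmas \ref{SmoothMMP} and \ref{Links} it is regular at every $b\in\Gm$. By (R1) its Picard group splits over a field $\Kb(s)$ with $s^m=t$. Put $\Gamma=\Gal(\Kb(s)|F)$. Its elements multiply $s$ by roots of unity, so they commute with $s\mapsto us$. We will use that $x\in\Kb(s)$ is constant whenever both $x$ and $1-x$ are units of $\Kb[s,s^{-1}]$.

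Let $S$ be a del Pezzo surface of Picard rank $1$. Over $\Kb(s)$ it is the blow-up of $\PP^2$ in the three coordinate points, in $(1:1:1)$, and in further points $(1:x_i:y_i)$. By (R2), no three of these become collinear at a place other than $0$ and $\infty$. So $x_i$, $1-x_i$, $y_i$ and $1-y_i$ are units, and all the points are constant. Thus $S_{\Kb(s)}=S_0\times\Spec\Kb(s)$ for a surface $S_0$ over $\Kb$. The automorphism group of $S_0$ is finite, so every isomorphism between Galois conjugates of $S_0$ over $\Kb(s)$ is constant. This means that $\Gamma$ acts diagonally on the product. Hence $s\mapsto us$ descends to an isomorphism $S_t\cong S_{u^mt}$, and Lemma \ref{Degenerate} applies.

Let $S\to C$ be a conic bundle. In the same way $(C,\Sigma)$ becomes a constant pair $(\PP^1,\Sigma_0)$ over $\Kb(s)$, and $\Gamma$ acts diagonally on $\PP^1\times\Spec\Kb[s,s^{-1}]$. By descent we obtain a smooth conic $\cC$ over $\Spec K[t,t^{-1}]$, which is the distinguished model at every $b$. The substitution $s\mapsto us$ defines an action of $\Gm$ on the $K$-surface $\cC$ which preserves the closure of $\Sigma$. By (R3), the generic fiber of $S\to C$ is ramified only along this closure. Now Lemma \ref{ConicRuled} applies.
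\end{proof}

\section{Fibrations of rationally connected threefolds}\label{Fib}

Let $X$ be a rationally connected threefold over $K$. Suppose that $t\in K(X)$ is non-constant and that $K(t)$ is algebraically closed in $K(X)$. We denote by $\beta(t)$ the number of points of $\PP^1(\Kb)$ which lie over closed points where the generic fiber of $t$ has bad reduction. This number is finite and depends only on the subfield $K(t)$. We will bound it for all $t$ which the MMP can produce.

\subsection{Adjoint fields}
We treat two settings at once. In each we have a function field and a class of pairs $(W,D)$ with this function field, which we call \emph{models}.
\begin{enumerate}
\item[(T)] $W$ is a smooth projective threefold birational to $X$, and $D=0$.
\item[(S)] A geometrically rational surface $Z$, a class $\alpha\in\Br(K(Z))$ with $2\alpha=0$, and a rational number $0<\eps\leq1/4$ are given. Here $W$ is a smooth projective surface birational to $Z$, on which the ramification divisor $\Delta$ of $\alpha$ has normal crossings, and $D=\eps\Delta$.
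\end{enumerate}
Let $\pi:W'\to W$ be a birational morphism from a smooth projective variety to a model. Then $W'$ is a model, and $K_{W'}+D'-\pi^*(K_W+D)$ is an effective divisor whose support is the whole exceptional locus. In particular, the pseudo-effectivity of $K_W+D$ does not depend on the model.

\begin{defn}
A subfield of the function field is \emph{adjoint} if there are a model $(W,D)$ and an ample $\QQ$-divisor $H$ such that $K_W+D+H$ is pseudo-effective but not big, and the subfield is the function field of its ample model.
\end{defn}

If $(W,H)$ realizes an adjoint field, then so does every higher model $W'$. Indeed, take $H'=\pi^*H-E$, where $E$ is a small effective exceptional divisor with $-E$ relatively ample.

\begin{lem}\label{Examples}
\leavevmode
\begin{enumerate}
\item Let $V$ be a terminal projective threefold birational to $X$. Let $f:V\to B$ be a contraction with $\dim B<3$ and $-K_V$ relatively ample. Then $K(B)$ is adjoint for $X$.
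\item In setting {\rm(S)}, the base of a Mori fiber space obtained by a $(K_W+D)$-MMP gives an adjoint field.
\item In setting {\rm(S)}, a contraction $W\to B$ onto a curve, with general geometric fiber $C$, gives an adjoint field if and only if $(K_W+D)\cdot C<0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose an ample $A$ on $B$ such that $-K_V+f^*A$ is ample. Choose a resolution $\pi:W\to V$ with a small effective exceptional divisor $E$ such that $-E$ is $\pi$-ample. Put $H=\pi^*(-K_V+f^*A)-E$. Then $K_W+H$ is the sum of $\pi^*f^*A$ and an effective exceptional divisor. The same argument proves (2).

In (3) necessity is clear. For sufficiency, scale an ample $H$ so that $(K_W+D+H)\cdot C=0$, and add to it a large multiple of a fiber.
\end{proof}

\begin{defn}\label{Adjacent}
Two adjoint fields $F'\subsetneq F$ are \emph{adjacent} if the following data exist: a birational contraction $W\dashrightarrow V$ from a model to a $\QQ$-factorial projective variety; contractions $V\to B\to B'$ with $K(B)=F$ and $K(B')=F'$; and a big effective $\QQ$-divisor $\Theta$ on $V$ whose components are mobile. We require that
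\[
K_V+D_V+\Theta\sim_\QQ0\quad\text{over }B',
\]
and that $(V,D_V+\Theta)$ is canonical in setting (T) and $3/4$-lc in setting (S). Here $D_V$ is the image of $D$.
\end{defn}

The next lemma is a coarse form of the Sarkisov program. Its proof follows the method of Hacon and McKernan \cite{HM13}.

\begin{lem}\label{Chain}
Any two adjoint fields are joined by a finite chain of adjoint fields in which consecutive members are adjacent.
\end{lem}

\begin{proof}
Realize both fields on one model, by divisors $H_0$ and $H_1$. Replace each $H_i$ by $1/k$ times a general member of $|kH_i|$, where $k\geq4$ is sufficiently divisible. Let $P$ be the set of $(x,y)\in[0,1]^2$ for which
\[
L_{x,y}=K_W+D+xH_0+yH_1
\]
is pseudo-effective. It does not contain the origin, because $L_{1,0}$ is not big. By the finiteness of models (Corollary 1.1.5 in \cite{BCHM}), $P$ is a finite union of closed rational polygons with the following property. For each polygon there is a birational contraction $W\dashrightarrow V$ to a $\QQ$-factorial variety which, for all $(x,y)$ in the polygon, is $L_{x,y}$-non-positive and makes $L_{x,y}$ semiample.

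The set $P$ is convex and contains $(1,0)$ and $(0,1)$. Take the first point of $P$ on each ray from the origin. These points form a broken line from $(1,0)$ to $(0,1)$, along which $L_{x,y}$ is not big. Cut it into segments with rational endpoints, each lying in one polygon. The interior points of a segment all define the same contraction $V\to B$, and the contraction defined by an endpoint factors as $V\to B\to B'$.

Let $\Theta$ be the image of $xH_0+yH_1$ for this endpoint. On $W$ the boundary has normal crossings and coefficients at most $1/4$. Discrepancies do not decrease along $W\dashrightarrow V$, and the $H_i$ are not contracted. Hence the conditions of Definition \ref{Adjacent} hold, and $K(B)$ and $K(B')$ are equal or adjacent.
\end{proof}

\subsection{Conic structures}
We call an adjoint field $K(Z)$ of $X$ of transcendence degree $2$ a \emph{conic structure}. Then $Z$ is geometrically rational, and $K(X)$ is the function field of a conic over $K(Z)$. Let $\alpha$ be its Brauer class. For each $\eps$ the pair $(Z,\alpha)$ has its own models and adjoint fields, in the sense of setting (S).

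\begin{lem}\label{Seven}
If a conic structure $K(Z)$ is adjacent to a field $F'$ of transcendence degree $1$, then $F'$ is adjoint for $(Z,\alpha)$, for every $\eps\leq1/4$.
\end{lem}

\begin{proof}
In the notation of Definition \ref{Adjacent}, the generic fiber of $V\to B'$ has Du Val singularities. Its anticanonical class is big and mobile, hence nef. So its minimal resolution has degree at least $1$, and the induced genus zero fibration has at most $7$ singular geometric fibers. The class $\alpha$ is unramified under the smooth ones. Therefore $(K_W+\eps\Delta)\cdot C\leq-2+7\eps<0$ in the notation of Lemma \ref{Examples}(3).
\end{proof}

\begin{lem}\label{Point}
Let $F$ be an adjoint field of $X$ which is adjacent to $K$.
\begin{enumerate}
\item If $F=K(t)$, then $\beta(t)$ is bounded by an absolute constant.
\item If $F$ is a conic structure, then it has a model $(W,\Delta)$ in a bounded family which depends neither on $X$ nor on $K$.
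\end{enumerate}
\end{lem}

\begin{proof}
We have $V\to B$ with $K(B)=F$ and $K_V+\Theta\sim_\QQ0$. Since $\Theta$ is big, the anticanonical ring of $V$ is finitely generated \cite{BCHM}. Let $V\dashrightarrow\overline V$ be the birational contraction to the anticanonical model. It is crepant for $(V,\Theta)$ and contracts no component of $\Theta$. Hence $\overline V$ is a Fano threefold with canonical singularities. By Theorem \ref{BAB} there is an absolute $m$ such that the embeddings of these threefolds by $-mK_{\overline V}$ form a bounded family.

On a common resolution, the pull-back of $-K_V$ is the sum of the pull-back of $-K_{\overline V}$ and an effective divisor. This has two consequences. First, the image in $\overline V$ of a general fiber of $V\to B$ has degree at most $9m^2$ in case (1) and at most $2m$ in case (2). Second, every prime divisor of $V$ has discrepancy at most $0$ over $\overline V$, so it appears on every resolution of $\overline V$.

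(1) After a M\"obius transformation over $K$, the zero and polar divisors of $t$ on $\overline V$ are images of general fibers. A form of degree at most $9m^2$ vanishes on the polar divisor but not on $\overline V$. Thus $t$ is a ratio of two sections of a bounded multiple of $-mK_{\overline V}$. The graphs of these functions in $\overline V\times\PP^1$ form a bounded family, and so do their resolutions. The number of singular fibers of such a resolution over $\PP^1$ is bounded, and it is at least $\beta(t)$.

(2) Let $\pi:\widetilde V\to\overline V$ be a resolution from a bounded family, polarized by $k\pi^*(-mK_{\overline V})-E$, where $k$ is bounded and $E$ is effective and exceptional. The map $V\dashrightarrow\widetilde V$ contracts no divisor, so it is an open embedding outside a subset of dimension at most $1$. A general fiber of $V\to B$ avoids this subset. Hence it gives a smooth rational curve on $\widetilde V$ with trivial normal bundle and of degree at most $2mk$.

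The Hilbert scheme of $\widetilde V$ is smooth of dimension $2$ at such a curve, so $B$ is birational to one of its components. These components form a bounded family, together with the open subsets over which the component and the universal curve are smooth. The class $\alpha$ is unramified on this open subset. A log resolution of the component and the complement of the open subset is the required model.
\end{proof}

\begin{lem}\label{Epsilon}
There is a rational number $0<\eps\leq1/4$ such that $K_W+\eps\Delta$ is not pseudo-effective for any model of any conic structure of $X$. If $K$ is adjoint for $X$, then $\eps$ can be taken to be absolute.
\end{lem}

\begin{proof}
A geometrically bounded collection of smooth rational surfaces with divisors admits a common $\eps$, since the surfaces are covered by free rational curves of bounded degree. This settles the case in which a conic structure is the only adjoint field of $X$. Otherwise, by Lemma \ref{Chain}, every conic structure is adjacent to a field of transcendence degree $1$ or to $K$. Apply Lemma \ref{Seven} in the first case and Lemma \ref{Point}(2) in the second.
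\end{proof}

From now on we fix such an $\eps$.

\subsection{The number of bad fibers}

\begin{lem}\label{Count}
Let $K(t)$ be adjoint for a conic structure $(Z,\alpha)$. Suppose that $t$ is a morphism on a model $(W,\Delta)$ which belongs to a given geometrically bounded collection. Then $\beta(t)$ is bounded in terms of $\eps$ and of the collection.
\end{lem}

\begin{proof}
Suppose that the fiber of $W$ over $b$ is smooth and transversal to $\Delta$. We show that $X$ has good reduction at $b$, using the usual construction of standard conic bundles (\cite{AM72}, \cite{Sa82}). Represent $\alpha$ by a ternary quadratic form. At the generic point of each prime divisor of $W$, after scaling the form, there is a lattice whose discriminant has valuation $1$ if the divisor lies in $\Delta$, and $0$ otherwise. These lattices define a reflexive, hence locally free, sheaf of rank $3$ with a line bundle valued quadratic form of discriminant $\Delta$. The associated conic bundle is flat over $W$. Its fiber over $b$ is a conic bundle with reduced discriminant over a smooth curve, so it is smooth.

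It remains to count the other fibers. The number of singular fibers of $W\to\PP^1$ is less than the geometric Picard rank of $W$. The numbers of components and of nodes of $\Delta$, and the genera of the components, are bounded. The horizontal part of $\Delta$ has degree less than $2/\eps$ over $\PP^1$ by Lemma \ref{Examples}(3). So the Hurwitz formula bounds the number of its branch points.
\end{proof}

\begin{lem}\label{Ruling}
Let $K(t)$ be adjoint for a conic structure $(Z,\alpha)$. Assume that $(Z,\alpha)$ has a second adjoint field, or that $K(Z)$ is adjacent to $K$ in setting {\rm(T)}. Then $\beta(t)$ is bounded in terms of $\eps$.
\end{lem}

\begin{proof}
Suppose that there is a second adjoint field. By Lemma \ref{Chain} in setting (S), $K(t)$ is adjacent to some field, and this can only be $K$. We obtain a surface $V$ on which $t$ is a morphism, with a $3/4$-lc pair $(V,\eps\Delta_V+\Theta)$ such that $K_V+\eps\Delta_V+\Theta\sim_\QQ0$. By Theorem \ref{BAB} these surfaces are geometrically bounded. The degree of $\eps\Delta_V$ is at most that of $-K_V$, so the pairs $(V,\Delta_V)$ are geometrically bounded as well. The minimal log resolution of $(V,\Delta_V)$ is defined over $K$, and it is a model of $(Z,\alpha)$. Apply Lemma \ref{Count}.

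Suppose that $K(t)$ is the only adjoint field of $(Z,\alpha)$. Take the model $(W,\Delta)$ given by Lemma \ref{Point}(2) and run the $(K_W+\eps\Delta)$-MMP. By Lemma \ref{Examples}(2), the base of the resulting Mori fiber space has function field $K(t)$. Hence $t$ is a morphism on $W$, and Lemma \ref{Count} applies again.
\end{proof}

\begin{defn}
A subfield of $K(X)$ of transcendence degree $1$ is a \emph{small pencil} if it is adjoint for $X$, or adjoint for some conic structure of $X$.
\end{defn}

\begin{prop}\label{Bad}
There is a constant $c(X)$ such that $\beta(t)\leq c(X)$ for every small pencil $K(t)$. If $K$ is adjoint for $X$, then $c(X)$ can be taken to be absolute.
\end{prop}

\begin{proof}
By Lemma \ref{Ruling} we may assume the following: whenever $K(t)$ is adjoint for a conic structure, it is the only adjoint field of that structure. Let $\mathcal T$ be the set of all conic structures for which $K(t)$ is adjoint, together with $K(t)$ itself if it is adjoint for $X$. This is a non-empty set of adjoint fields of $X$.

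Suppose that $X$ has an adjoint field outside $\mathcal T$. By Lemma \ref{Chain}, some $F\in\mathcal T$ is adjacent to some $F'\notin\mathcal T$. If $F=K(t)$, then $F'$ is not a conic structure by Lemma \ref{Seven}. So $F'=K$, and Lemma \ref{Point}(1) bounds $\beta(t)$. If $F$ is a conic structure, then $F'$ cannot have transcendence degree $1$, since Lemma \ref{Seven} and our assumption would give $F'=K(t)\in\mathcal T$. So $F'=K$, and Lemma \ref{Ruling} bounds $\beta(t)$. These bounds depend only on $\eps$.

Suppose that $\mathcal T$ contains all adjoint fields of $X$. Then $K(t)$ is the only small pencil of $X$, so $\beta(t)$ depends only on $X$. This case does not occur if $K$ is adjoint.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\subsection{Setup of the proof of Theorem \ref{Main}}
Let $K$ contain all roots of unity. A ruled variety has birational automorphisms of every finite order, so we assume that $X$ is not ruled.

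By \cite{PS16} and Theorem \ref{BAB}, a finite group which acts on a smooth projective rationally connected threefold over $\Kb$ has a subgroup of absolutely bounded index with a fixed point. Apply Jordan's theorem to the action on the tangent space. It follows that every finite subgroup of $\Bir(X)$ has an Abelian subgroup of absolutely bounded index which is generated by three elements.

Therefore it is enough to bound the order of a finite cyclic subgroup $G\leq\Bir(X)$ in terms of the numbers $\eps$ and $c(X)$ of Section \ref{Fib}. This also proves part (2), because for a terminal Fano threefold $K$ is adjoint by Lemma \ref{Examples}(1), and then both numbers are absolute. We assume that the order of $G$ is large in terms of $\eps$ and $c(X)$, and we derive a contradiction.

\subsection{Steps of the proof of Theorem \ref{Main}}

\begin{lem}\label{Pencil}
There is a $G$-invariant small pencil on which $G$ acts with a kernel whose order is bounded in terms of $\eps$.
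\end{lem}

\begin{proof}
Regularize the action of $G$ and run the $G$-MMP. We obtain a terminal $G$-Mori fiber space $V\to Z$, and $K(Z)$ is adjoint by Lemma \ref{Examples}(1). The kernel of the action on $Z$ acts faithfully on the generic fiber, which is a terminal Fano variety over $K(Z)$. This fiber is not ruled, so it has no non-trivial action of $\Gm$. By Lemma \ref{Torus} the kernel has absolutely bounded order. As $G$ is large, $Z$ is not a point. If $Z$ is a curve, then we are done.

Let $Z$ be a surface. Then $K(Z)$ is a conic structure and $G$ preserves its class $\alpha$. Choose a $G$-equivariant model $(W,\Delta)$ and run the $G$-MMP for $K_W+\eps\Delta$. By Lemma \ref{Epsilon} it ends with a $G$-Mori fiber space $(W',\eps\Delta')\to B$. Its generic fiber $Y$ is a $3/4$-lc Fano variety over $K(B)$, of dimension $1$ or $2$. The divisor $-(K_Y+\eps\Delta'_Y)$ is ample, so the anticanonical degree of $\Delta'_Y$ is bounded in terms of $\eps$.

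The class $\alpha$ is ramified on $Y$ only along $\Delta'_Y$. A non-trivial action of $\Gm$ on $Y$ preserving $\Delta'_Y$ would make $X$ ruled, by Lemma \ref{ConicRuled} over $K(B)$. So Lemma \ref{Torus} bounds the order of the group which the kernel of the action on $B$ induces on $Y$. Together with the first paragraph, this bounds the kernel itself. Hence $B$ is a curve, and $K(B)$ is a small pencil by Lemma \ref{Examples}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The pencil of Lemma \ref{Pencil} is the function field of a conic $B$, since $X$ is rationally connected. A generator of $G$ acts on $B$ with order $n>\max(2,c(X))$. Its two geometric fixed points have distinct multipliers $\zeta$ and $\zeta^{-1}$, where $\zeta\in K$ is a primitive $n$-th root of unity. So both points are $K$-rational. Thus $K(B)=K(t)$, and the generator acts by $t\mapsto\zeta t$.

Let $S$ be the generic fiber of $t$. By construction it is birational to a del Pezzo surface or to a conic bundle over a conic, so it is geometrically rational. Its set of points of bad reduction depends only on the extension $K(X)|K(t)$, hence it is $G$-invariant. By Proposition \ref{Bad} this set has fewer than $n$ geometric points, whereas every orbit in $\Gm(\Kb)$ has $n$ points. Therefore $S$ has good reduction at every closed point of $\Gm$. By Theorem \ref{Shaf}, $X$ is ruled, which is a contradiction.
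\end{proof}

\begin{rem}\label{Higher}
The last step explains our restriction on the dimension. Suppose that a Fano variety $Y$ over $K(t)$ is birational to its pull-back under $t\mapsto t^2$. Then its total space has birational automorphisms of order $2^k$ for every $k$. So any extension of Theorem \ref{Main} has to show that this total space is ruled. For surfaces $Y$ this follows from Theorem \ref{Shaf}. We cannot prove it when $\dim Y\geq3$.
\end{rem}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{Flags}]
A smooth quadric with a $K$-point is rational. If an algebra is not a division algebra, then $\Gm$ acts non-trivially on its Brauer-Severi variety, so the variety is ruled.

Conversely, every rational self-map is dominant for the Brauer-Severi variety of a division algebra of prime power degree, and for an anisotropic quadric of dimension $2^k-1$ (see \cite{Ka10}). A variety birational to $Y\times\PP^1$ has a non-dominant rational self-map, obtained by projecting to $Y\times\{p\}$ for a general $K$-point $p$. So these varieties are not ruled, and Theorem \ref{Main} applies.
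\end{proof}

\begin{proof}[Proof of Theorem \ref{Jordan}]
If $X$ is rationally connected, then $\Bir(X)$ is Jordan by \cite{PS16} and \cite{Bi21}. So we may assume that the generic fiber $X_\eta$ of the MRC-fibration $X\dashrightarrow B$ has dimension at most $3$. There is an exact sequence
\[
1\to\Bir(X_\eta)\to\Bir(X)\to\Bir(B).
\]
Suppose that $X$ is not ruled. Then $X_\eta$ is not ruled over $K(B)$. Hence $\Bir(X_\eta)$ is bounded, by Theorem \ref{Main} in dimension $3$ and by \cite{BZ17} and \cite{SV18} in smaller dimension. Since $B$ is not uniruled, $\Bir(B)$ is Jordan and its finite Abelian subgroups have a bounded number of generators (\cite{PS14}; see Theorem 4.2 in \cite{Gu18}). An extension with bounded kernel and such a quotient is Jordan (Section 2 in \cite{PS14}). This contradicts the assumption.
\end{proof}

\section{Conic bundles over Abelian surfaces}\label{Ab}

Lemma \ref{Degenerate} works because $\Gm$ is not complete. Over an Abelian variety a Brauer class can be invariant under all translations although the action does not lift to the conic bundle. Our example rests on this. The use of coverings of odd degree is reminiscent of the topological examples in \cite{CWY13}.

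Let $(A,\theta)$ be a principally polarized complex Abelian surface with N\'eron-Severi group $\ZZ\theta$, and put $k=\CC(A)$. Choose a basis $x_1,\dots,x_4$ of $H^1(A,\ZZ/2\ZZ)$ such that $\theta\equiv x_1x_2+x_3x_4$. The $2$-torsion subgroup of $\Br(A)$ is $H^2(A,\ZZ/2\ZZ)/\langle\theta\rangle$. Let $\alpha\in\Br(A)\subset\Br(k)$ be the image of
\[
\omega=x_1x_2+x_1x_3+x_2x_4.
\]
Both $\omega$ and $\omega+\theta$ have non-zero Pfaffian. Hence
\begin{equation}\label{NoSymbol}
\alpha\ \text{is not the image of a product}\ xy\ \text{with}\ x,y\in H^1(A,\ZZ/2\ZZ).
\end{equation}
In particular $\alpha\neq0$. Period and index agree over $k$ by de Jong's theorem \cite{dJ04}, so $\alpha$ is the class of a conic $C$. Let $Y$ be a threefold with function field $k(C)$.

\begin{lem}\label{NoAction}
No Abelian variety of positive dimension acts faithfully on a variety birational to $Y\times\PP^1$.
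\end{lem}

\begin{proof}
Suppose that $A'$ acts faithfully on such a variety $X$, which we may take to be smooth and projective. The Albanese variety of $X$ is $A$. The induced homomorphism $A'\to A$ has finite kernel $H$ by the Nishi-Matsumura theorem, and it is surjective because $A$ is simple. Hence $X=(A'\times S)/H$, where $S$ is the fiber over the origin, a smooth rational surface.

Replace $S$ by an $H$-minimal model. Let $T$ be its twist by the Galois extension $\CC(A')|k$ with group $H$. Then $T$ is a minimal surface over $k$, birational to $C\times\PP^1$. By Theorem \ref{Isk} its degree is at least $5$, and it has no $k$-point.

The multiset $\cA(C\times\PP^1)$ consists of two copies of $(k,\alpha)$. Suppose that $T$ is a del Pezzo surface of degree $9$ or $6$, or of degree $8$ and Picard rank $1$. Then $\cA(T)$ contains a pair $(L,a)$ in which $a$ has order $3$ or $L\neq k$. (In degree $8$ the rulings are conjugate and their obstruction is non-zero. In degree $6$ the three conic classes are conjugate, and $\cA(T)$ is not empty.) This contradicts Theorem \ref{Atoms}.

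So $T$ is a product of two conics or a form of $\mathbb F_n$ with $n>0$. By Theorem \ref{Atoms} again, one of the factors, or the base, is isomorphic to $C$. It follows that $C$ is the twist of $\PP^1$ by a homomorphism $H\to\PGL_2(\CC)$. If the image is cyclic, then it fixes a point, and $\alpha=0$. Otherwise the image is the Klein four-group, and $\alpha$ is the product of the classes of two \'etale double covers of $A$. Both cases contradict \eqref{NoSymbol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Example}]
The rational curves on $Y$ are contracted to points of $A$. So a ruling of $Y$ would make $C$ rational over $k$, and therefore $Y$ is not ruled. Consequently $\Bir(Y)$ contains no linear algebraic group of positive dimension. By Weil's regularization theorem and Lemma \ref{NoAction}, neither $\Bir(Y)$ nor $\Bir(Y\times\PP^1)$ contains an Abelian variety of positive dimension. By Chevalley's theorem, $\Bir(Y)$ contains no algebraic group of positive dimension.

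Let $N$ be odd. Multiplication by $N$ on $A$ sends $\alpha$ to $N^2\alpha=\alpha$. Hence $Y$ is birational over $A$ to its pull-back under this isogeny. The group $A[N]\cong(\ZZ/N\ZZ)^4$ acts on the pull-back and covers the translations of $A$. This proves (1).

For (2) we use Zarhin's construction \cite{Za14}. Let $\mathcal L$ be a line bundle of class $N\theta$. Its theta group contains a central extension $H_N$ of $A[N]$ by the $N$-th roots of unity, with non-degenerate commutator pairing. Every Abelian subgroup of $H_N$ has index at least $N^2$. The group $H_N$ acts faithfully on the total space of $\mathcal L$, and it acts on $Y$ through $A[N]$. So it acts faithfully on their fiber product over $A$, which is birational to $Y\times\PP^1$. As $N$ is arbitrarily large, $\Bir(Y\times\PP^1)$ is not Jordan.
\end{proof}

\end{document}
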